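\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Ultimate Sensitivity and Molecule Formation Rate in Feshbach Spectroscopy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the sensitivity limit for finding a weakly coupled molecular state of unknown energy in a cold atomic gas. The limit is set by the time integral of the contact, holds to all orders in the coupling for any many-body state, control sequence and measurement, and is attained by counting molecules after a linear sweep. We also find the largest rate at which binary collisions in a thermal gas can populate the state. If the atomic channel is not driven, no probe or field sequence exceeds the saturated rate of radiative Feshbach spectroscopy, which is proportional to the resonance width. If it is driven, the optimum at weak coupling is proportional to the square root of the width, and we give it exactly up to the unitarity limit. In a model with cesium parameters, a continuous version of the scheme raises a loss signal from $0.04$ s$^{-1}$ to $14$ s$^{-1}$.
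\end{abstract}

\maketitle

Weakly coupled molecular states have become an important part of cold collision physics. Their Feshbach resonances fix interaction potentials with high precision \cite{chin04,rmp} and reveal the structure of the dense spectra of lanthanides \cite{dy}. They offer a route to molecules containing a closed-shell atom \cite{barbe}, and have been proposed for tests of the constancy of fundamental constants \cite{flambaum}.

The weakest of these states are hard to find. Chin, Kerman, Vuleti\'c and Chu gained a factor of 300 over collision rate measurements by dissociating the molecules with a probe beam \cite{chin03}. Their signal saturates at the rate of molecule formation, which is proportional to the resonance width. Mark {\it et al.} later reached cesium resonances with fitted widths near $1\,\mu$G by suppressing background loss in a Mott insulator \cite{mark18}, and the buildup of pairs at a narrow resonance has now been resolved in time \cite{journeaux}. Each of these works analyzes a particular protocol. A limit for arbitrary protocols is known for the related problem of finding a drive of strength $V$ in a frequency window $W$. There the time required is of order $(W/V^3)^{1/2}$, and quantum search nearly attains it \cite{allen,polloreno}. The speedup over the time $W/V^2$ of an ordinary scan has recently been tested in experiments \cite{grover}, and $W/V^2$ was proved necessary in Ref.~\cite{allen} only for restricted kinds of control or estimation. To our knowledge, neither the best possible sensitivity of Feshbach spectroscopy nor the largest possible formation rate has been determined.

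In this work we determine both. A sum rule, Eq.~\ref{sum}, gives the sensitivity limit with its exact constant and excludes a quantum search speedup. We then show that the saturated rate of Ref.~\cite{chin03} can be exceeded by a factor that grows without bound as the resonance narrows, and obtain the optimum in Eqs.~\ref{opt1} and \ref{opt2}. The results are theoretical, and the protocols that reach the limits assume ideal control and detection. We set $\hbar=1$ except in Eq.~\ref{width}.

Both results have a simple origin. A state that has not yet been found can be reached only through the coupling that one wishes to detect. The gas therefore sees it as an initially empty absorber, and causality limits the response of such an absorber when integrated over its energy. The formation rate at one chosen energy is much less constrained. A colliding pair feels the coupling for a very short time and acquires a small molecular amplitude, whose square gives the yield. A pair that is held in a known bound state can instead complete most of a Rabi flop, and is then replaced by the next pair. The yield per unit time becomes linear in the matrix element.

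We begin with the sensitivity. Let $N_m$ count the molecules in the unknown state, and write
\begin{equation}
H=H_0(t)+\epsilon N_m+v+v^\dagger . \label{ham}
\end{equation}
Here $\epsilon$ is the unknown energy offset, and the bounded operator $v$ raises $N_m$ by one. The number of atoms is finite. The term $H_0(t)$ is independent of $\epsilon$ and contains everything else: interactions, traps, field ramps, light, molecular decay, auxiliary systems and the apparatus. Including the environment and the measurement records makes the state pure, so that mixed states, repeated runs and feedback are all covered. Let $\psi_\epsilon(t)$ be the state evolved with $H$, and $\psi_0(t)$ the same initial state evolved with $H_0$. Our only physical assumption is that no such molecule appears without the coupling, that is, $N_m\psi_0(t)=0$ at all times. The overlap $A(\epsilon)=\langle\psi_0|\psi_\epsilon\rangle$ at the end of the experiment then obeys
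\begin{equation}
\int_{-\infty}^{\infty}d\epsilon\,\ln\frac{1}{|A(\epsilon)|^2}\;\le\;S\equiv 2\pi\int dt\,\|v\psi_0(t)\|^2 . \label{sum}
\end{equation}
The right side involves only the gas without the resonance, although the inequality holds for any coupling strength. For a single driven two-level system Eq.~\ref{sum} is the known bound on the energy of a selective pulse \cite{epstein}, and the use of analyticity goes back to Bode and Fano \cite{fano}. What is needed here is an estimate that survives arbitrary many-body dynamics.

To obtain it, continue $\epsilon$ to complex values. Since $N_m$ is bounded, the Dyson series shows that $A$ is entire. For ${\rm Im}\,\epsilon\le0$ the evolution cannot increase the norm, so $|A|\le1$ there. Put $\epsilon=-iy$ with $y>0$, $\xi=\psi_\epsilon-\psi_0$ and $s(t)=\|v\psi_0\|$. Because $N_m\psi_0=v^\dagger\psi_0=0$, we have $i\dot\xi=H\xi+v\psi_0$. The source $v\psi_0$ has $N_m=1$. If $\xi_1$ is the component of $\xi$ with $N_m=1$, it follows that
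\begin{equation}
\frac12\frac{d}{dt}\|\xi\|^2\le-y\|\xi_1\|^2+s\|\xi_1\|,\qquad
\frac{d}{dt}\langle\psi_0|\psi_\epsilon\rangle=-i\langle v\psi_0|\xi_1\rangle . \label{energy}
\end{equation}
Let $I=\int s\|\xi_1\|dt$. Since $\xi$ vanishes initially, the first relation gives $y\int\|\xi_1\|^2dt\le I$. The Cauchy--Schwarz inequality then gives $I^2\le(S/2\pi)(I/y)$, and the second relation yields
\begin{equation}
|1-A(-iy)|\le I\le S/(2\pi y). \label{imag}
\end{equation}
A function that is bounded and analytic in the lower half plane and continuous up to the real axis satisfies the Poisson--Jensen inequality, $\ln|A(-iy)|\le\pi^{-1}\int d\epsilon\,y\ln|A(\epsilon)|/(\epsilon^2+y^2)$ \cite{garnett}. For $y>S/2\pi$ we therefore have
\begin{equation}
\int d\epsilon\,\frac{y^2}{\epsilon^2+y^2}\ln\frac1{|A(\epsilon)|^2}\le-2\pi y\ln\Big(1-\frac{S}{2\pi y}\Big).
\end{equation}
The integrand is nonnegative and increases with $y$. Letting $y\to\infty$ proves Eq.~\ref{sum}.

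Any detection method, whether based on loss, elastic scattering or interferometry, ends in a decision that a state is present or absent. Let $p_f$ be the probability of a false alarm and $p_m(\epsilon)$ that of missing the state. Inserting the projectors on the two decisions into $A$ gives $|A|\le\sqrt{p_f}+\sqrt{p_m}$. We average over a window of width $W$ in $\epsilon$ and denote the average by a bar. Jensen's inequality and Eq.~\ref{sum} give
\begin{equation}
\sqrt{p_f}+\sqrt{\bar p_m}\;\ge\;\overline{|A|}\;\ge\;\exp\overline{\ln|A|}\;\ge\;e^{-S/2W}. \label{error}
\end{equation}
The constant in the exponent cannot be improved. Take $N$ isolated pairs, each in a trap state coupled to the molecule by a matrix element $V_0$, so that $S=2\pi NV_0^2t$. Sweep the molecular energy across the window in the time $t$, and report a state if any molecule is counted. Then $p_f=0$, and the Landau--Zener formula \cite{lz} gives $p_m=\exp(-2\pi NV_0^2t/W)$. The margins needed at the ends of the sweep are negligible for $W/V_0\to\infty$ at fixed $N$ and $S/W$, and Eq.~\ref{error} becomes an equality. The time $W/V_0^2$ is thus required even with a quantum computer attached to the pair. The faster protocols of Ref.~\cite{allen} rotate the sensor between its two levels at will, which here would mean preparing the molecule before it has been found.

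The quantity $S$ can be expressed through measurable properties of the gas. Consider bosons of mass $M$ in the zero-range regime, with a background scattering length $a$ that is constant over the window. When atoms $i$ and $j$ approach each other, $\psi_0\to u_{ij}(1/r-1/a)/\sqrt{4\pi}$, where $u_{ij}$ depends on the remaining coordinates. The contact is $C=8\pi\sum_{i<j}\|u_{ij}\|^2$ \cite{contact}. A short-range coupling converts the pair with amplitude $wu_{ij}$, where $w$ is a molecular constant, and hence $\|v\psi_0\|^2=w^2C/8\pi$. The same factorization relates $C$ to the closed-channel population \cite{wtc}. An energy-normalized scattering state with $E=k^2/M$ has $|u|^2=Mka^2/[\pi(1+k^2a^2)]$, so the molecule has the width
\begin{equation}
\Gamma(E)=\frac{2Mw^2ka^2}{1+k^2a^2}. \label{gamma}
\end{equation}
At threshold $\Gamma=2ka\,\delta\mu\,\Delta$, where $\Delta$ is the magnetic width and $\delta\mu$ the relative magnetic moment \cite{rmp}. This fixes $w^2=\delta\mu\Delta/Ma$. For a search over a field range $B_w=W/|\delta\mu|$ without false alarms, Eq.~\ref{error} becomes
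\begin{equation}
|\Delta|\;\ge\;\frac{4M|a|B_w}{\hbar\int C\,dt}\,\ln\frac1{\bar p_m}. \label{width}
\end{equation}
The magnetic moment has cancelled. Confinement, quantum degeneracy and entanglement can lower this limit only by raising the integrated contact.

As an estimate, take $10^4$ cesium pairs with $a=300a_0$, a range of $1$ G, a time of $1$ s and $\bar p_m=1/e$. In wells with a relative oscillator length $\ell=0.1\,\mu$m, each pair has $|u|^2\approx4a^2/(\sqrt\pi\ell^3)$, and the limit is about $1$ nG. If the pairs are first bound into the least-bound $s$-wave state, $|u|^2=2/a$ and the limit falls to about $4$ pG. This quantifies the advantage of starting from known molecules, as was done in Ref.~\cite{mark07}.

We next turn to the rate at which a thermal gas can be converted, which sets the signal in a loss measurement. At phase space density $\phi\ll1$ and temperature $T$, an $s$-wave state of relative energy $E$ is occupied by $f(E)=f_0e^{-E/k_BT}$ pairs per atom, with $f_0=2^{3/2}\phi$ \cite{chingrimm}. This replaces the estimate $\phi/2$ of Ref.~\cite{chin03}. If an incoming pair is converted with probability $P(E)$, the formation rate per atom is
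\begin{equation}
R=\int_0^\infty\frac{dE}{2\pi}\,f(E)P(E), \label{rate}
\end{equation}
and the fractional atom loss rate is $2R$. We describe one pair by
\begin{equation}
H=H_a(t)\oplus H_m(t)+V\big(|m\rangle\langle d|+|d\rangle\langle m|\big). \label{pair}
\end{equation}
The atomic sector contains the $s$-wave continuum and any known bound states. The molecular sector, with projector $Q$, contains the target $|m\rangle$ and everything into which it is transferred or decays. The coupling maps $|m\rangle$ onto some vector of the atomic sector, whose norm is $V$ and whose direction is $|d\rangle$. Thus $\Gamma(E)=2\pi V^2|\langle E|d\rangle|^2$. The Hermitian controls $H_a$ and $H_m$ are arbitrary, except that they repeat with some period and leave incoming wave packets with well-defined asymptotic conversion probabilities. Three-body processes and cooling of the gas lie outside this model.

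To relate $R$ to an evolution of finite duration we use the wave packets of Martin and Landauer \cite{martin}. Let $\tau$ be a multiple of the period, and divide the energy axis into bins of width $\eta=2\pi/\tau$. The functions $\eta^{-1/2}e^{iEl\tau}$ restricted to a bin, with integer $l$, are orthonormal packets that arrive at intervals $\tau$. The asymptotic conversion probability of each is the mean of $P$ over its bin. Take $n$ consecutive packets from each of finitely many bins. Start them in the atomic sector a time $t_0$ before the first arrival, and evolve them for a time $t=n\tau+2t_0$. Call the resulting states $\psi_i$, let $f_i$ be the minimum of $f$ over the bin of $\psi_i$, and define
\begin{equation}
G_{ij}=\langle\psi_i|Q|\psi_j\rangle,\qquad 0\le G\le1 .
\end{equation}
By periodicity each $G_{ii}$ approaches its asymptotic value as $t_0\to\infty$, uniformly in $n$. Hence $t^{-1}\sum_if_iG_{ii}$ tends to $R$ when we let $n\to\infty$, then $t_0\to\infty$, then include all bins, and finally let $\eta\to0$.

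Suppose first that $H_a$ is constant, while the molecular energy and the probe are varied in any way. Then
\begin{equation}
R\le\sup_E f(E)\Gamma(E). \label{ceiling}
\end{equation}
Indeed, with $U$ the full propagator, Duhamel's formula gives
$Q\psi_i=-iV\int dE\,X(E)\langle d|E\rangle\langle E|\psi_i(0)\rangle$, where $X(E)=\int_0^tdt'\,e^{-iEt'}QU(t,t')|m\rangle$. Bessel's inequality in each bin gives $\sum_if_iG_{ii}\le\int dE\,f\Gamma\|X\|^2/2\pi$, and Parseval's theorem gives $\int dE\,\|X\|^2\le2\pi t$. This proves Eq.~\ref{ceiling}. A steady probe that removes molecules at the rate $\kappa_m$ produces the Breit--Wigner probability $P=\Gamma\kappa_m/[(E-\epsilon)^2+(\Gamma+\kappa_m)^2/4]$ \cite{bohn}, and reaches the bound for $\Gamma\ll\kappa_m\ll k_BT$. The saturated rate observed in Ref.~\cite{chin03} therefore cannot be raised by pulsing, chirping or sweeping on the molecular side.

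When $H_a$ may also vary, the supremum $R_{\max}$ of the rate over all protocols is given parametrically by
\begin{eqnarray}
R_{\max}&=&\frac{f_0k_BT}{2\pi}\,\big(\sin^2\theta_1-\theta_1\sin2\theta_1\big), \label{opt1}\\
V&=&\frac{k_BT}{\pi}\int_{\theta_0}^{\theta_1}\theta\,|\cot2\theta|\,d\theta . \label{opt2}
\end{eqnarray}
Here $\theta_0\le\theta_1<\pi/2$, and $\theta_0\approx1.1656$ solves $\tan\theta_0=2\theta_0$. For $V\gg k_BT$ the rate tends to the unitarity limit $f_0k_BT/2\pi$. Since $dR_{\max}/dV=f_0\sin2\theta_1$, the weak-coupling limit is
\begin{equation}
R_{\max}\simeq f_0V\sin2\theta_0\approx0.7246\,f_0V,\qquad V\ll k_BT. \label{linear}
\end{equation}
Equation~\ref{ceiling} is of order $V^2$. The possible gain thus grows as $\Gamma^{-1/2}$ when the coupling is weakened.

To prove that $R$ cannot exceed $R_{\max}$, we first show that all packets share one budget of Rabi angle,
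\begin{equation}
{\rm Tr}\,\arcsin\sqrt G\le Vt. \label{angle}
\end{equation}
Bounds of this type are familiar from time-optimal control \cite{khaneja}, and the direct proof is short. At any instant choose orthonormal combinations $\chi_j$ of the $\psi_i$ that diagonalize $G$, with eigenvalues $g_j$. Write $\chi_j=\sqrt{1-g_j}\,a_j+\sqrt{g_j}\,b_j$, with $a_j$ in the atomic and $b_j$ in the molecular sector. Both $G$ and $1-G$ are diagonal, so the $a_j$ with $0<g_j<1$ are orthonormal, and so are the corresponding $b_j$. Only the coupling fails to commute with $Q$, and hence
\begin{equation}
|\langle\chi_j|\,i[H,Q]\,|\chi_j\rangle|\le2V\sqrt{g_j(1-g_j)}\;|\langle d|a_j\rangle|\,|\langle m|b_j\rangle| .
\end{equation}
The left side vanishes if $g_j$ is 0 or 1. Let $F$ be continuously differentiable on $[0,1]$, with $F(0)=0$ and $0\le F'(g)\le[4g(1-g)]^{-1/2}$. The Cauchy--Schwarz and Bessel inequalities give
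\begin{equation}
\frac{d}{dt}{\rm Tr}\,F(G)={\rm Tr}\,[F'(G)\dot G]\le V\sum_{0<g_j<1}|\langle d|a_j\rangle|\,|\langle m|b_j\rangle|\le V .
\end{equation}
Initially $G=0$. Integrating, and letting $F$ increase to $\arcsin\sqrt g$, we obtain Eq.~\ref{angle}.

Now fix $\lambda>0$ and define $\Phi(f)=\max_{0\le\theta\le\pi/2}(f\sin^2\theta-\lambda\theta)$. For each $i$ the matrix inequality $f_iG-\lambda\arcsin\sqrt G\le\Phi(f_i)$ holds eigenvalue by eigenvalue. We take its $i$th diagonal element, sum over $i$, use Eq.~\ref{angle} and pass to the limit. The result is
\begin{equation}
R\le\lambda V+\int_0^\infty\frac{dE}{2\pi}\,\Phi\big(f(E)\big). \label{dual}
\end{equation}
The ratio $\sin^2\theta/\theta$ has its maximum $\sin2\theta_0$ at $\theta_0$, an optimization that also occurs in restarted quantum search \cite{boyer}. The maximizing angle $\theta(E)$ is therefore zero where $f\sin2\theta_0<\lambda$. Elsewhere it is the root of $\sin2\theta=\lambda/f$ in $[\theta_0,\pi/2)$. Choose $\lambda=f_0\sin2\theta_1$. Then $\theta(E)$ falls from $\theta_1$ to $\theta_0$ before it drops to zero, with $dE=2k_BT\cot2\theta\,d\theta$, and Eq.~\ref{opt2} states that $\int\theta\,dE=2\pi V$. The terms containing $\lambda$ in Eq.~\ref{dual} cancel, which leaves
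\begin{equation}
R\le\int\frac{dE}{2\pi}\,f\sin^2\theta=\frac{\lambda k_BT}{4\pi}\int_{\theta_0}^{\theta_1}(\sec^2\theta-2)\,d\theta
=\frac{\lambda k_BT}{4\pi}(\tan\theta_1-2\theta_1). \label{upper}
\end{equation}
This is the value in Eq.~\ref{opt1}.

The bound is approached by the following protocol. Choose $H_a$ so that $|d\rangle$ is a bound state, which is a short-range modification, and tune $|m\rangle$ into resonance with it. Let $\theta_b$ be the minimum of $\theta(E)$ over bin $b$. In each period $\tau$, treat the bins with $\theta_b>0$ one after another. Swap the next packet of the bin into the empty state $|d\rangle$, wait for a time $\theta_b/V$, swap the remainder back, and empty $|m\rangle$ with a probe pulse. The swaps and pulses act within one sector and are taken to be arbitrarily fast. The sequence fits into the period because $\sum_b\theta_b/V\le2\pi/\eta=\tau$. It gives $P=\sin^2\theta_b$ throughout bin $b$, so that $R$ tends to the value in Eq.~\ref{upper} as $\eta\to0$. This completes the proof of Eqs.~\ref{opt1} and \ref{opt2}.

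The protocol just described requires the position of the resonance. If the position is known only within a window $W$, the mean rate of any protocol obeys
\begin{equation}
\bar R\le\frac{f_0k_BT}{2\pi}\big[1-(1+x)e^{-x}\big],\qquad x^2=\frac{8\pi^2V^2}{Wk_BT}. \label{window}
\end{equation}
To see this, add $\epsilon|m\rangle\langle m|$ to Eq.~\ref{pair} and apply Eq.~\ref{sum} to a fictitious system of noninteracting fermions, one in each packet. Let $\psi_i^0$ be the packets evolved without coupling. Then $\|v\psi_0\|^2=V^2\sum_i|\langle d|\psi_i^0\rangle|^2\le V^2$, and $A=\det D$ with $D_{ij}=\langle\psi_i^0|\psi_j\rangle$. The $\psi_i^0$ are orthonormal and lie in the atomic sector, so $D^\dagger D\le1-G$. It follows that $-\int d\epsilon\,{\rm Tr}\ln(1-G)\le2\pi V^2t$. We now repeat the derivation of Eq.~\ref{dual} with $-\ln(1-G)$ in place of $\arcsin\sqrt G$, and average over the window. The limits pass under the average by bounded convergence. Then $V$ is replaced by $2\pi V^2/W$, and $\Phi$ by $\max_{0\le p<1}[fp+\lambda\ln(1-p)]$, which equals $f-\lambda-\lambda\ln(f/\lambda)$ for $f>\lambda$ and zero otherwise. The choice $\lambda=f_0e^{-x}$ gives Eq.~\ref{window}.

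This bound is also sharp for $W/V\to\infty$ at fixed $x$. The maximizing probability satisfies $-\ln(1-p)=x-E/k_BT$ for $E<xk_BT$. It is realized for every $\epsilon$ if each waiting time in the protocol is replaced by a Landau--Zener sweep across the window, of duration $-W\ln(1-p)/(2\pi V^2)$. For small $\eta$ these durations add up to $\tau$. When $x\ll1$ the optimum reduces to $2\pi f_0V^2/W$. The square-root law is thus lost in a wide search, where the remaining gain comes from the larger contact of a filled state $|d\rangle$.

Much of the gain in Eq.~\ref{linear} survives with steady fields. Let a known bound state, coupled to $|m\rangle$ by $V_d$, serve as a doorway. A resonant drive, as used in molecule association \cite{thompson}, connects it to the continuum at energy $E_0$ with a rate $\kappa_d$. The doorway is lost at a rate $\gamma$, and the probe removes $|m\rangle$ at the rate $\kappa_m$. An intermediate resonance has been used in this way to enhance photoassociation \cite{fopa}, and the steady state is that of a double quantum dot \cite{gurvitz}. For rates small compared with $E_0$, $k_BT$ and the drive frequency, the coherence between the two states decays at $\kappa/2$, where $\kappa=\kappa_d+\gamma+\kappa_m$. Their populations per atom then satisfy
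\begin{equation}
R=\kappa_mn_m=K(n_d-n_m)=\kappa_d[f(E_0)-n_d]-\gamma n_d,\qquad K=\frac{V_d^2\kappa}{\epsilon^2+\kappa^2/4},
\end{equation}
where $\epsilon$ is measured from the doorway. The solution is
\begin{equation}
R=\frac{\kappa_df(E_0)}{\kappa_d+\gamma}\left[\frac1K+\frac1{\kappa_d+\gamma}+\frac1{\kappa_m}\right]^{-1}. \label{steady}
\end{equation}
For $\epsilon=\gamma=0$ the best choice is $\kappa_d=\kappa_m=2V_d$, which gives $R=f(E_0)V_d/2$. For $E_0\ll k_BT$ this is $69\%$ of the optimum for a coupling $V=V_d$. If the doorway is the least-bound $s$-wave state, with binding energy $E_b=1/Ma^2$, then $V_d^2=2w^2/a$, and Eq.~\ref{gamma} gives
\begin{equation}
V_d^2=\Gamma(E)\,(E+E_b)\sqrt{E_b/E}. \label{halo}
\end{equation}

To illustrate the size of the effect, consider cesium at $\phi=1/100$, $T=0.2\,\mu$K and $a=1000a_0$, where $E_b=1.7\times10^5$ s$^{-1}$. Take a state with $V_d=850$ s$^{-1}$, for which $\Gamma\approx1$ s$^{-1}$ at thermal energies. Equation~\ref{halo} gives $\Gamma\le V_d^2E^{1/2}E_b^{-3/2}$, and Eq.~\ref{ceiling} then limits the loss rate to $2R\le0.04$ s$^{-1}$. This equals the signal of the weakest line in Ref.~\cite{chin03}. Now let $E_0=k_BT/2$ and $\kappa_d=\kappa_m=1700$ s$^{-1}$. For $\gamma$ we take the $s$-wave unitarity limit of inelastic atom-molecule collisions, $(3/2)^{3/2}\phi k_BT/2\pi=77$ s$^{-1}$. Equation~\ref{steady} gives $2R=14$ s$^{-1}$, about 350 times the previous limit. The pairs lost from the doorway contribute a background of at most $2\gamma f(E_0)=2.6$ s$^{-1}$.

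This estimate neglects elastic atom-molecule collisions and mean-field shifts. It also assumes a drive that does not shift $|m\rangle$, a probe that spares the doorway, and a field stable to about $0.1$ mG for $\delta\mu$ of one Bohr magneton. The factor of 350 is a gain in signal. The gain in detection threshold will depend on how well the added background can be subtracted.

In conclusion, the narrowest Feshbach resonance that can be found by any method is set by the integrated contact of the sample, and a linear sweep with ideal molecule counting reaches this limit. In a thermal gas, the formation rate at which radiative spectroscopy saturates is the limit only while the atomic channel is undriven. With that channel under control, the optimum is linear in a weak coupling and crosses over to the unitarity limit according to Eqs.~\ref{opt1} and \ref{opt2}. Measuring the loss near a crossing of a known and a weakly coupled molecular state, as a function of drive and probe strength, would test the predicted enhancement.

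\begin{thebibliography}{99}

\bibitem{chin04} C. Chin {\it et al.}, Phys. Rev. A {\bf 70}, 032701 (2004).

\bibitem{rmp} C. Chin, R. Grimm, P. Julienne, and E. Tiesinga, Rev. Mod. Phys. {\bf 82}, 1225 (2010).

\bibitem{dy} J. Veschambre {\it et al.}, arXiv:2606.28233.

\bibitem{barbe} V. Barb\'e {\it et al.}, Nat. Phys. {\bf 14}, 881 (2018).

\bibitem{flambaum} C. Chin and V. V. Flambaum, Phys. Rev. Lett. {\bf 96}, 230801 (2006).

\bibitem{chin03} C. Chin, A. J. Kerman, V. Vuleti\'c, and S. Chu, ``Sensitive Detection of Cold Cesium Molecules by Radiative Feshbach Spectroscopy,'' arXiv preprint (2002); Phys. Rev. Lett. {\bf 90}, 033201 (2003). Numbers are quoted from the preprint.

\bibitem{mark18} M. J. Mark, F. Meinert, K. Lauber, and H.-C. N\"agerl, SciPost Phys. {\bf 5}, 055 (2018).

\bibitem{journeaux} A. Journeaux {\it et al.}, arXiv:2509.03567.

\bibitem{allen} R. R. Allen, F. Machado, I. L. Chuang, H.-Y. Huang, and S. Choi, arXiv:2501.07625.

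\bibitem{polloreno} A. M. Polloreno and G. Smith, arXiv:2601.19816; B. Chen, A. Coladangelo, J. Li, and H. Zhang, arXiv:2611.15057.

\bibitem{grover} M. Ouellet {\it et al.}, arXiv:2609.35016; Y. Xu {\it et al.}, arXiv:2609.07613.

\bibitem{epstein} C. L. Epstein, J. Magn. Reson. {\bf 167}, 185 (2004); J. F. Magland, arXiv:0903.4363.

\bibitem{fano} R. M. Fano, J. Franklin Inst. {\bf 249}, 57 (1950).

\bibitem{garnett} J. B. Garnett, {\it Bounded Analytic Functions} (Academic Press, New York, 1981), Chap. II.

\bibitem{lz} C. Zener, Proc. R. Soc. London A {\bf 137}, 696 (1932); P. S. Julienne, E. Tiesinga, and T. K\"ohler, J. Mod. Opt. {\bf 51}, 1787 (2004).

\bibitem{contact} S. Tan, Ann. Phys. (N.Y.) {\bf 323}, 2952 (2008); F. Werner and Y. Castin, Phys. Rev. A {\bf 86}, 053633 (2012).

\bibitem{wtc} F. Werner, L. Tarruell, and Y. Castin, Eur. Phys. J. B {\bf 68}, 401 (2009).

\bibitem{mark07} M. Mark {\it et al.}, Phys. Rev. A {\bf 76}, 042514 (2007).

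\bibitem{chingrimm} C. Chin and R. Grimm, Phys. Rev. A {\bf 69}, 033612 (2004).

\bibitem{martin} Th. Martin and R. Landauer, Phys. Rev. B {\bf 45}, 1742 (1992).

\bibitem{bohn} J. L. Bohn and P. S. Julienne, Phys. Rev. A {\bf 60}, 414 (1999).

\bibitem{khaneja} N. Khaneja, R. Brockett, and S. J. Glaser, Phys. Rev. A {\bf 63}, 032308 (2001).

\bibitem{boyer} M. Boyer, G. Brassard, P. H{\o}yer, and A. Tapp, Fortschr. Phys. {\bf 46}, 493 (1998).

\bibitem{thompson} S. T. Thompson, E. Hodby, and C. E. Wieman, Phys. Rev. Lett. {\bf 95}, 190404 (2005).

\bibitem{fopa} P. Pellegrini, M. Gacesa, and R. C\^ot\'e, Phys. Rev. Lett. {\bf 101}, 053201 (2008).

\bibitem{gurvitz} S. A. Gurvitz and Ya. S. Prager, Phys. Rev. B {\bf 53}, 15932 (1996).

\end{thebibliography}

\end{document}
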